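\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={33pc,605pt},centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
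\newcommand{\cN}{\mathcal N}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\mean}{\mathbb E}
\DeclareMathOperator{\prob}{\mathbb P}
\DeclareMathOperator{\Mean}{\mathrm E}
\DeclareMathOperator{\Prob}{\mathrm P}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Harnack inequalities under random weights]{Stability of Harnack inequalities under unbounded random weights and a local limit theorem on general graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On every bounded degree graph that satisfies the elliptic Harnack inequality, we show that the inequality persists on large balls when the edges carry i.i.d.\ conductances of finite mean resistance, and that this condition is necessary. On graphs with volume exponent $\al$ and walk dimension $\be$, a moment of order $q>1\vee\al/\be$ of the resistances gives the parabolic Harnack inequality and a quenched local limit theorem. We assume no symmetry of the graph and nothing about the upper tail of the conductances.
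\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $L^a=\nabla\cdot(a\nabla)$ be an operator on $\bbR^d$ whose coefficient matrix is symmetric and measurable, with eigenvalues in a fixed compact subset of $(0,\infty)$. Moser \cite{Mo61} proved the elliptic Harnack inequality (EHI): a non-negative solution of $L^au=0$ in $B(x,r)$ obeys
\[
 \sup_{B(x,r/2)}u\;\le\;C\inf_{B(x,r/2)}u .
\]
Its parabolic counterpart (PHI) followed in \cite{Mo64}. These are stability theorems, since they say that a property of the Laplacian survives a bounded change of the coefficients. They have been extended in two directions.

The first keeps the perturbation bounded and enlarges the class of spaces. On graphs, the stability of the PHI is due to Delmotte \cite{De99} for diffusive scaling and to Barlow and Bass \cite{BB04} for anomalous scaling. Barlow and Murugan \cite{BM18} proved that the EHI is stable on every bounded degree graph on which it holds.

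The second allows unbounded coefficients under integrability conditions, as in the work of Trudinger \cite{Tr71}. Andres, Deuschel and Slowik \cite{ADS16} obtained the EHI and the PHI on graphs with $d$-dimensional volume growth and a relative isoperimetric inequality. Their constants depend on $\ell^p$ and $\ell^q$ averages of the weights and of their inverses, where $1/p+1/q<2/d$. From this they derived a local limit theorem for ergodic conductances on $\bbZ^d$. See \cite{BS21,AADKM26,AAKT26} for weaker conditions in $\bbR^d$. All these results depend on a geometry of Euclidean type.

In this paper we join the two directions. For independent weights we determine exactly which laws preserve the EHI on all graphs. We then treat the PHI and the local limit theorem.

\subsection{The model}
Let $G=(V,E)$ be an infinite connected graph with degrees at most $\Delta$. We write $d$ for the graph distance and $B(x,r)=\{y:d(x,y)\le r\}$. Conductances $\om\in(0,\infty)^E$ define the operator
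\[
 \cL^\om f(x)\;=\;\sum_{y\sim x}\om(x,y)\,\big(f(y)-f(x)\big).
\]
It generates the variable speed random walk $X$, with law $\Prob^\om_x$ and symmetric heat kernel $p^\om_t(x,y)=\Prob_x^\om[X_t=y]$. A function $u\colon V\to\bbR$ is harmonic on a set if $\cL^\om u=0$ there, and superharmonic if $\cL^\om u\le0$ there. The superscript is omitted when $\om\equiv1$.

Let $H^\om(x,n)$ be the least number $H$ such that
\[
 \max_{B(x,n/2)}u\;\le\;H\min_{B(x,n/2)}u\qquad\text{for all $u\ge0$ harmonic on $B(x,n)$.}
\]
The following assumption is in force throughout.

\begin{assumption}\label{ass:ehi}
The unweighted graph satisfies the EHI, that is, $\sup_{x,n}H(x,n)<\infty$. Under $\prob$ the conductances $\om(e)$, $e\in E$, are i.i.d.\ with values in $(0,\infty)$.
\end{assumption}

For the parabolic results we also need a space-time scaling. Let $\tau_U$ be the exit time from $U\subset V$.

\begin{assumption}\label{ass:scale}
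There are $\al,\be>0$ such that $|B(x,r)|\asymp r^\al$ and $\Mean_x[\tau_{B(x,r)}]\asymp r^\be$ on the unweighted graph, uniformly in $x\in V$ and $r\ge1$.
\end{assumption}

\begin{remark}
Together, the two conditions on $G$ are equivalent to two-sided sub-Gaussian heat kernel bounds with exponents $\al$ and $\be$ \cite{GT02}. The possible exponents are those with $2\le\be\le\al+1$ \cite{Ba04b}. Examples include Cayley graphs of polynomial growth, the Sierpi\'nski gasket graph, the Vicsek tree, and Sierpi\'nski carpet graphs in all dimensions \cite{BB99}. Assumption~\ref{ass:ehi} alone does not even imply volume doubling.
\end{remark}

\subsection{Harnack inequalities on graphs with random weights}
Our main result is the following.

\begin{theorem}[Elliptic Harnack inequality]\label{thm:EHI}
If $\mean[1/\om(e)]<\infty$, there is a deterministic $C_{\mathrm{EH}}<\infty$ such that
\begin{equation}\label{eq:EHI}
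 \lim_{n\to\infty}\ \sup_{x\in V}\ \prob\big[H^\om(x,n)>C_{\mathrm{EH}}\big]\;=\;0 .
\end{equation}
If $\mean[\om(e)^{-1}\ln_+(1/\om(e))]<\infty$, then $\prob$-a.s.\ for every $x$ we have $H^\om(x,n)\le C_{\mathrm{EH}}$ for all large $n$.

Conversely, if $\mean[1/\om(e)]=\infty$, there is a graph satisfying Assumptions~\ref{ass:ehi} and~\ref{ass:scale} on which \eqref{eq:EHI} fails for every constant.
\end{theorem}

\begin{corro}
If $\mean[1/\om(e)]<\infty$, then $\prob$-a.s.\ every non-negative function that is harmonic on $V$ is constant.
\end{corro}

\begin{proof}
By \eqref{eq:EHI}, a.s.\ $H^\om(x,n)\le C_{\mathrm{EH}}$ for infinitely many integers $n$. Apply this to $u-\inf u$.
\end{proof}

\begin{theorem}[Parabolic Harnack inequality]\label{thm:PHI}
Suppose that Assumption~\ref{ass:scale} holds and that
\begin{equation}\label{eq:q}
 \mean\big[\om(e)^{-q}\big]<\infty\qquad\text{for some }q>1\vee\frac\al\be .
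\end{equation}
There is a deterministic $C_{\mathrm{PH}}<\infty$ such that the following holds $\prob$-a.s., for every $x$ and all large $n$. If $u\ge0$ is continuous in time and solves $\partial_tu=\cL^\om u$ on $[0,n^\be]\times B(x,n)$, then
\[
 \max_{Q_-}u\;\le\;C_{\mathrm{PH}}\min_{Q_+}u,
\]
where $Q_-=[\frac14n^\be,\frac12n^\be]\times B(x,\frac n2)$ and $Q_+=[\frac34n^\be,n^\be]\times B(x,\frac n2)$.
\end{theorem}

Neither of the exponents $1$ and $\al/\be$ in \eqref{eq:q} can be lowered, see Section~\ref{sec:opt}. We do not treat the case $q=1\vee\al/\be$.

Optimality here refers to the class of graphs, and a particular graph may need less. For i.i.d.\ weights on $\bbZ^d$ with $d\ge2$, the EHI needs no moments \cite{ABDH13}, and for bounded weights the PHI holds if $q>1/4$ \cite{BKM15}. These works, like \cite{Ba04a,BD10}, use percolation estimates to bypass atypical edges. On a general graph there may be no way around such an edge.

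\begin{remark}
In this generality, independence cannot be replaced by bounds on averages as in \cite{ADS16}. On the Vicsek tree, where $\al>1$, put $\om=n^{-\ve}$ on the first $n$ edges of one of the four axes through the centre $0$, and $\om=1$ elsewhere. The average of $\om^{-q}$ over $B(0,n)$ is bounded if $\ve q\le\al-1$. By the series law, the probability of leaving $B(0,n)$ through the modified branch is $O(n^{-\ve})$ from $0$. It is of order one from the point of that axis at distance $n/2$. So no finite exponents control $H^\om(0,n)$.
\end{remark}

\subsection{The method}
A first moment is too weak for Moser's iteration, and on a general graph Lipschitz cut-off functions have too much energy. We proceed in three steps.

First we use the doubling measure constructed in \cite{BM18} to build flows and cut-off functions on the unweighted graph whose energy is spread over many edges. The law of large numbers then controls their weighted energies. This refines the classical observation that finite mean resistance preserves transience (see \cite{PP96}). Summing over scales, in the spirit of the coarse-grained inequalities of \cite{AADKM26}, gives a Sobolev inequality with a small error in $\ell^1$.

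Second, an iteration of De Giorgi--Stampacchia type bounds superharmonic functions from below outside a set of small measure. The bound does not depend on how small that set is.

Third, we remove the exceptional set by a renormalisation of the kind used in percolation \cite{Ke82}. By the maximum principle, only the behaviour on a few spheres matters. By independence, most spheres avoid the smaller balls on which the estimate is poor. The best constants on successive scales then satisfy a recursion $z\mapsto b+z/2$, which forgets its initial value. This argument is applied twice, to the weak Harnack inequality and then to the EHI.

\subsection{Local limit theorem for the random conductance model}
A general graph has no scaling limit, so there is no explicit kernel with which to compare $p^\om_t$. The part of the local limit theorem that remains meaningful is that the quenched heat kernel becomes deterministic, pointwise and on its natural scale. This needs no translations and no self-similarity.

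\begin{theorem}[Quenched local limit theorem]\label{thm:LLT}
Under the assumptions of Theorem~\ref{thm:PHI} there is a deterministic $\bar\om\in(0,\infty)^E$ with the following property. Writing $k_t=p_t^{\bar\om}$, we have for all $x\in V$ and $K>0$
\[
 \lim_{t\to\infty}\ \max_{y,z\in B(x,Kt^{1/\be})}\ \bigg|\frac{p^\om_t(y,z)}{k_t(y,z)}-1\bigg|\;=\;0\qquad\prob\text{-a.s.}
\]
Moreover, $c_K\le t^{\al/\be}k_t(y,z)\le C$ for such $y,z$ and all large $t$.
\end{theorem}

For local limit theorems on $\bbZ^d$ and on graphs with a scaling limit we refer to \cite{BH09,CH08,ADS16}. Homogenisation on finitely ramified fractals goes back to \cite{KK96,Ku04}. Very recently, Cao and Chen \cite{CC26} proved a quenched invariance principle on Sierpi\'nski carpets with uniformly elliptic weights. They use the local symmetries of the carpet to identify the limit. Theorem~\ref{thm:LLT} does not identify $k_t$, but it allows unbounded weights and covers every graph with sub-Gaussian bounds.

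Section~\ref{sec:sob} contains the functional inequalities and the renormalisation lemma. The EHI, the PHI and the local limit theorem are proved in Sections~\ref{sec:EHI}, \ref{sec:PHI} and~\ref{sec:LLT}. Section~\ref{sec:opt} gives the counterexamples, and the appendix holds two probabilistic estimates.

Constants $c,C$ may depend on $G$, on the law of $\om(e)$ and on parameters that have been fixed. They never depend on centres or radii. The positive exponents $\de$ and $\ga$ may be decreased finitely many times.

\section{Sobolev inequalities and cut-off functions}\label{sec:sob}

\subsection{Setup and preliminaries}
Orient the edges arbitrarily. Put $\nabla f(e)=f(e^+)-f(e^-)$, let $\nabla^*$ be the adjoint of $\nabla$, and write $\xi(e)=1/\om(e)$. Let $\cE^\om(f,g)=\sum_e\om\,\nabla f\,\nabla g$ and $\cE^\om(f)=\cE^\om(f,f)$. In $\cE^\om_S$ the sum is restricted to edges with both endpoints in $S$. On every edge,
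\begin{equation}\label{eq:id}
 \big(\nabla(\zeta v)\big)^2\;=\;\nabla v\,\nabla(\zeta^2v)+v(e^+)\,v(e^-)\,(\nabla\zeta)^2 .
\end{equation}
We write $g_U^\om$ for the Green function of a finite set $U$. An \emph{$s$-net} of a set is a maximal subset whose points have mutual distances greater than $s$.

We treat three moment assumptions at once. Given events $F(x,R)$, let $\pi_k$ be the supremum of $\prob[F(x,R)^c]$ over $x\in V$ and $R\ge2^k$. The events hold \emph{with high probability} (w.h.p.) if
\begin{itemize}
\item $\pi_k\to0$, when we assume $\mean[\xi]<\infty$;
\item $\sum_k\pi_k<\infty$, when we assume $\mean[\xi\ln_+\xi]<\infty$;
\item $\pi_k\le C2^{-\ga k}$, when we assume $\mean[\xi^q]<\infty$ for some $q>1$.
\end{itemize}
In each case we may intersect boundedly many such events on comparable scales.

\begin{prop}[Barlow--Murugan]\label{prop:BM}
There are a measure $m$ on $V$, a function $\Psi\colon V\times[1,\infty)\to(0,\infty)$ and constants $A\ge2$ and $D,\de>0$ with the following properties. For $x\in V$, $t>0$, $1\le s\le r$ and $y\in B(x,r)$,
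\begin{equation}\label{eq:scale}
 0<m(B(x,2t))\le C\,m(B(x,t)),\qquad c\Big(\frac sr\Big)^D\le\frac{\Psi(y,s)}{\Psi(x,r)}\le C\Big(\frac sr\Big)^\de .
\end{equation}
Put $\ka(x,r)=m(B(x,r))/\Psi(x,r)$. Let $f_B$ and $\|f\|_{p,B}$ be the mean and the $\ell^p$-norm for the normalised measure $m/m(B)$ on $B$. Then, for $\om\equiv1$ and $\La=A$:
\begin{itemize}
\item[(P)] $\|f-f_{B(x,r)}\|_{2,B(x,r)}^2\le\La\,\cE^\om_{B(x,\La r)}(f)/\ka(x,r)$ for all $f$;
\item[(C)] some $\eta\colon V\to[0,1]$ equals $1$ on $B(x,r)$, vanishes off $B(x,\La r)$ and has $\cE^\om(\eta)\le\La\,\ka(x,r)$.
\end{itemize}
Under Assumption~\ref{ass:scale} one can take the counting measure for $m$ and $\Psi(x,r)=r^\be$.
\end{prop}

\begin{proof}
By \cite[Theorem~5.15 and Section~6]{BM18}, the cable system of $G$ carries a doubling measure $\mu$ and a function $\Psi$ as in \eqref{eq:scale}, for which the Poincar\'e inequality and the cut-off energy inequality hold. The latter, tested on constants, is the cable version of (C).

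Let $m(x)$ be the $\mu$-measure of the cable ball of radius $1/2$ about $x$. For (P), extend $f$ so that it is constant within distance $1/4$ of each vertex and linear in between. For (C), restrict the cut-off function to $V$, which does not increase its energy. The last assertion follows from \cite{GT02} and \cite[Theorem~1.5]{BB04}.
\end{proof}

After enlarging $D$ we have $c(s/r)^D\le\ka(y,s)/\ka(x,r)\le C(r/s)^D$ and $|B(x,r)|\le Cr^D$. Also, an $s$-net of $B(x,r)$ has at most $C(r/s)^D$ points.

For general $\om$ and $\La\ge2$, call the pair $(x,r)$ \emph{$\La$-regular} if (P) and (C) hold and $H^\om(x,r)\le\La$. We enlarge $A$ so that all pairs are $A$-regular for $\om\equiv1$. The set $B(x,4r)\setminus B(x,r)$ contains a ball of radius $r/2$. Hence (P) at $(x,4r)$ implies
\begin{equation}\label{eq:fried}
 \|f\|^2_{2,B(x,r)}\le C\,\cE^\om(f)/\ka(x,r)\qquad\text{if $f$ vanishes off $B(x,r)$.}
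\end{equation}

\begin{lemma}\label{lem:occ}
For $r\ge1$ and $B=B(x,r)$,
\[
 c\,\Psi(x,r)\le\sum_zg_B(x,z)\,m(z)\le\max_y\sum_zg_B(y,z)\,m(z)\le C\,\Psi(x,r).
\]
\end{lemma}

\begin{proof}
Let $U=B(x,Ar)$. By (C) and \eqref{eq:fried}, the capacity of $B$ in $U$ is comparable to $\ka(x,r)$. In particular $\ka(x,1)\asymp1$. The equilibrium measure lives on the sphere of radius $\lfloor r\rfloor$, and the integral of $g_U(x,\cdot)$ against it is $1$. Under the EHI, the values of $g_U(x,\cdot)$ on this sphere are comparable (\cite[Theorem~2]{Ba05}, \cite[Theorem~3.1]{BM18}). By the maximum principle,
\[
 g_U(x,\cdot)\ge c/\ka(x,r)\ \text{ on }B,\qquad g_U(x,\cdot)\le C/\ka(x,r)\ \text{ off }B .
\]
The first bound, at radius $r/A$, gives the lower estimate. That estimate is trivial if $r<A$.

Put $U_j=B(y,A^j)$. The second bound and the maximum principle give $g_{U_{j+1}}(y,\cdot)-g_{U_j}(y,\cdot)\le C\one_{U_{j+1}}/\ka(y,A^j)$. Also $g_{U_0}(y,\cdot)\le2$. Summing against $m$ over all $j$ with $A^j\le2r$, we obtain the upper estimate from \eqref{eq:scale}.
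\end{proof}

The next lemma, a variant of the hole-filling argument, says that energy does not concentrate. We will use it for $\om\equiv1$ and for random $\om$.

\begin{lemma}\label{lem:decay}
Let $1\le s\le S$, and let $(y,t)$ be $\La$-regular for all $t\in[s,4S]$. If $|\cL^\om u|\le b\,m$ on $B(y,S)$, then
\[
 \cE^\om_{B(y,s)}(u)\le C\,(s/S)^\de\,\cE^\om_{B(y,S+1)}(u)+C\,b^2\,\Psi(y,S)\,m(B(y,S)).
\]
Here $C$ and $\de$ depend only on $G$ and $\La$.
\end{lemma}

\begin{proof}
Let $h$ be harmonic on $B(y,S)$ and equal to $u$ elsewhere. Then $\cE^\om(u-h)=-\sum(u-h)\cL^\om u$. By \eqref{eq:fried} this energy is bounded by the last term of the claim. Since $h$ has no more energy than $u$ in $B(y,S+1)$, it suffices to prove the claim for $h$.

Let $s\le t\le S/(16\La^2)$, and put
\[
 B=B(y,4\La t),\qquad I=\cE^\om_{B(y,t)}(h),\qquad T=\cE^\om_{B(y,16\La^2t)}(h).
\]
Let $v=|h-h_B|$, and let $\bar v$ be harmonic on $B$ and equal to $v$ elsewhere. Then $v\le\bar v$ and $\cE^\om(\bar v-v)\le T$. The Harnack inequality for $\bar v$, (P) and \eqref{eq:fried} give
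\[
 \max_{B(y,2\La t)}v\le C\|\bar v\|_{2,B}\le C\big(\|v\|_{2,B}+\|\bar v-v\|_{2,B}\big)\le C\big(T/\ka(y,t)\big)^{1/2}.
\]
Take $\eta$ from (C) at $(y,t)$ and expand the identity $\cE^\om(h,\eta(h-h_B))=0$. Since $\nabla\eta$ vanishes inside $B(y,t)$,
\[
 I\le\Big(\max_{B(y,2\La t)}v\Big)\,\cE^\om(\eta)^{1/2}\,(T-I)^{1/2}\le C\,T^{1/2}(T-I)^{1/2}.
\]
Thus $I\le(1-c)T$. Iterating over $t$ finishes the proof.
\end{proof}

\subsection{Flows and cut-off functions on the unweighted graph}

\begin{lemma}\label{lem:flow}
Let $r\ge1$. Suppose that $\vp$ vanishes off $B(x,r)$, that $\sum\vp=0$ and that $|\vp|\le m/m(B(x,r))$. Then there is a function $\theta$, supported on the edges of $B(x,2Ar)$, with $\nabla^*\theta=\vp$ and
\[
 \sum_e\theta(e)^2\le\frac C{\ka(x,r)},\qquad\max_e\theta(e)^2\le\frac{Cr^{-\de}}{\ka(x,r)} .
\]
\end{lemma}

\begin{proof}
For each integer $l\in[Ar,2Ar]$, solve the Neumann problem $\cE_{B(x,l)}(u_l,f)=\sum\vp f$ for all $f$. Let $\theta_l$ equal $\nabla u_l$ on the edges of $B(x,l)$ and zero elsewhere. Then $\nabla^*\theta_l=\vp$, and $\sum\theta_l^2\le C/\ka(x,r)$ by (P). Let $\theta$ be the average of the $\theta_l$.

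Fix an edge $e$ with endpoint $y$, and put $S=\sqrt r$. If $l<d(x,y)$, then $\theta_l(e)=0$. If $l\ge d(x,y)+S+1$, then Lemma~\ref{lem:decay} with $s=1$ and \eqref{eq:scale} give $\theta_l(e)^2\le Cr^{-\de/2}/\ka(x,r)$. The remaining values of $l$ form a fraction at most $C/\sqrt r$ of all values. The claim follows after decreasing $\de$.
\end{proof}

\begin{lemma}\label{lem:cut}
There is $A_1$ such that for all $x$ and $r\ge1$ some $\eta\colon V\to[0,1]$ equals $1$ on $B(x,r)$, vanishes off $B(x,A_1r)$ and satisfies
\begin{gather}
 \cE(\eta)\le C\ka(x,r),\qquad\max_e(\nabla\eta(e))^2\le Cr^{-\de}\ka(x,r),\label{eq:cut1}\\
 \cE_{B(y,s)}(\eta)\le C(s/r)^\de\,\ka(y,s)\qquad\text{for all }y\in V,\ 1\le s\le r.\label{eq:cut2}
\end{gather}
\end{lemma}

\begin{proof}
Kill the unweighted walk at rate $k(z)=m(z)/\Psi(z,r)$. Let $J$ be the integral of $k(X_t)$ up to time $\tau_{B(y,r)}$. Lemma~\ref{lem:occ} and the Markov property give $\Mean_y[J]\ge c$ and $\Mean_y[J^2]\le C$. Hence the walk from any $y$ is killed before leaving $B(y,r)$ with probability at least some $c_1>0$.

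Let $u(y)$ be the probability that the walk from $y$ is killed at a vertex of $B(x,2r)$ before it leaves $U=B(x,4A_1r)$. Then $u\ge c_1$ on $B(x,r)$. If $A_1$ is large, the strong Markov property gives $u\le c_1/2$ off $B(x,A_1r)$. Put $\eta=(2u/c_1-1)_+\wedge1$.

On $U$ we have $(k-\cL)u=k\one_{B(x,2r)}$. It follows that $\cE(u)\le C\ka(x,r)$, and that $|\cL u|\le b\,m$ on $U$ with $b=C/\Psi(x,r)$. Lemma~\ref{lem:decay} with $s=1$ and $S=\sqrt r$ completes the proof of \eqref{eq:cut1}.

For \eqref{eq:cut2} we may assume that $y\in B(x,(A_1+1)r)$. By \eqref{eq:cut1} we may also assume that $t=2As\le r$. Put $S=\sqrt{tr}$. By Lemma~\ref{lem:occ}, $u$ differs from its harmonic replacement on $B(y,S)$ by at most $Cb\,\Psi(y,S)\le C(S/r)^\de$. By the EHI, the replacement oscillates by at most $C(t/S)^\de$ on $B(y,t)$. Therefore $\osc_{B(y,t)}u\le C(s/r)^{\de/2}$. Now sum \eqref{eq:id} with $v=u-u(y)$ and with $\zeta$ given by (C) at $(y,s)$. This yields
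\[
 \cE_{B(y,s)}(u)\le b\,m(B(y,As))+C\ka(y,s)\big(\osc_{B(y,t)}u\big)^2\le C(s/r)^\de\ka(y,s).\qedhere
\]
\end{proof}

\subsection{Weighted cut-off functions and a Sobolev inequality}
Call a deterministic measure $\nu$ on $B(x,R)$ \emph{admissible} if its mass is at most $C$ and
\begin{equation}\label{eq:adm}
 \nu(B(y,s))\le C\Big(\frac sR\Big)^\de\,\frac{\ka(y,s)}{\ka(x,R)}\qquad\text{for }y\in B(x,R),\ 1\le s\le R .
\end{equation}
Here $C$ and $\de$ depend only on $G$. By \eqref{eq:scale}, the measure $m/m(B(x,R))$ is admissible.

\begin{prop}\label{prop:cut}
Let $A_2=A_1+2$ and $p>1$. For all $x$ and $r\ge1$ there is an admissible measure $\nu_0$ on $B(x,A_2r)$ such that the following holds w.h.p. Some $\eta^\om\colon V\to[0,1]$ equals $1$ on $B(x,r)$, vanishes off $B(x,(A_2-1)r)$ and satisfies, for all $S\subset V$,
\begin{equation}\label{eq:wcut}
 \sum_{y\in S}\sum_{z\sim y}\om(y,z)\big(\eta^\om(z)-\eta^\om(y)\big)^2\le C_p\,\ka(x,r)\,\nu_0(S)^{1-1/p}.
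\end{equation}
In particular $\cE^\om(\eta^\om)\le C\ka(x,r)$.
\end{prop}

\begin{proof}
Take $\eta$ from Lemma~\ref{lem:cut} and define
\[
 \nu_0(y)=\frac1{\ka(x,r)}\sum_{i\ge1}(2\Delta)^{-i}\,\cE_{B(y,i)}(\eta),\qquad y\in B(x,A_2r).
\]
A ball of radius $i$ has at most $\Delta^{i+1}$ vertices. So \eqref{eq:cut1} shows that $\nu_0$ has bounded mass and that $\max_y\nu_0(y)\le Cr^{-\de}$. For $s\le r$, \eqref{eq:cut1} and \eqref{eq:cut2} give
\[
 \ka(x,r)\,\nu_0(B(y,s))\le\Delta\sum_i2^{-i}\cE_{B(y,s+i)}(\eta)\le C\sum_i2^{-i}(1+i)^{D+\de}\Big(\frac sr\Big)^\de\ka(y,s).
\]
Thus $\nu_0$ is admissible.

Call an edge \emph{heavy} if $\om(e)>\om_*$, and \emph{light} otherwise. Let $\cC(y)$ be the set of vertices joined to $y$ by a path of heavy edges, including $y$ itself. Put
\begin{equation}\label{eq:X}
 N_y=\sum_{z\in B(y,1)}|\cC(z)|,\qquad W_y=\om_*\Delta N_y(2\Delta)^{N_y}.
\end{equation}
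Choose $\om_*$ as in Lemma~\ref{lem:cluster}. Then w.h.p.\ $\sum_yW_y^p\nu_0(y)\le C$, and $|\cC(y)|\le r$ for all $y\in B(x,A_1r)$.

On this event, $\eta^\om(y)=\max_{\cC(y)}\eta$ has the required support. Its gradient vanishes on heavy edges. If $e=\{y,z\}$ is light, then $\cC(y)\cup\cC(z)$ is connected and has at most $N_y$ vertices. Hence $(\nabla\eta^\om(e))^2\le N_y\,\cE_{B(y,N_y)}(\eta)$. The inner sum in \eqref{eq:wcut} is therefore at most $\ka(x,r)W_y\nu_0(y)$. H\"older's inequality gives \eqref{eq:wcut}.
\end{proof}

\begin{prop}[Sobolev inequality with an error term]\label{prop:sob}
There are $\rho>2$, depending only on $G$, and $C_{\mathrm S}<\infty$ with the following property. Let $\ve>0$, and let $\nu$ be admissible on $B=B(x,R)$. Then w.h.p.\ every $f$ has a decomposition $f-f_B=f'+f''$ on $B$ with
\[
 \|f'\|_{\ell^\rho(\nu)}\le C_{\mathrm S}\,\cD(f),\qquad\|f''\|_{\ell^1(\nu)}\le\ve\,\cD(f),\qquad\text{where }\ \cD(f)^2=\frac{\cE^\om_{B(x,7AR)}(f)}{\ka(x,R)} .
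\]
The constants $\rho$ and $C_{\mathrm S}$ do not depend on $\ve$.
\end{prop}

\begin{proof}
Put $r_j=2^{-j}R$, and let $l$ be the first index with $r_l<1$. Let $\cN_0=\{x\}$, and for $1\le j\le l$ let $\cN_j$ be an $r_j$-net of $B$. For $y\in B$ choose $z_j(y)\in\cN_j$ within distance $r_j$ of $y$. Set $f_j(y)=f_{B(z_j(y),r_j)}$. Then
\[
 f-f_B=\sum_{j<l}\vp_j\quad\text{on }B,\qquad\vp_j=f_{j+1}-f_j .
\]

Fix $j<l$ and $z\in\cN_j$. There are boundedly many $z'\in\cN_{j+1}$ with $d(z,z')\le2r_j$. For each of them, Lemma~\ref{lem:flow} in $B(z,3r_j)$ gives a flow $\theta_{z'}$ with
\[
 f_{B(z',r_{j+1})}-f_{B(z,r_j)}=\sum_e\theta_{z'}(e)\nabla f(e)\qquad\text{for all }f .
\]
Put $w_{j,z}=\ka(z,r_j)\sum_{z'}\theta_{z'}^2$ and $Y_{j,z}=\sum_ew_{j,z}(e)\,\xi(e)$. The weights are deterministic, and
\begin{equation}\label{eq:weights}
 \sum_ew_{j,z}(e)\le C,\qquad\max_ew_{j,z}(e)\le Cr_j^{-\de}.
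\end{equation}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:phi}
 \vp_j(y)^2\le Y_{j,z}\,\frac{\cE^\om_{B(z,6Ar_j)}(f)}{\ka(z,r_j)}\qquad\text{if }z_j(y)=z .
\end{equation}
Write $\nu_{j,z}=\nu(\{y:z_j(y)=z\})$. For fixed $j$ the balls in \eqref{eq:phi} have bounded overlap. So \eqref{eq:adm} gives
\begin{equation}\label{eq:overlap}
 \sum_{z\in\cN_j}\nu_{j,z}\,\frac{\cE^\om_{B(z,6Ar_j)}(f)}{\ka(z,r_j)}\le C2^{-j\de}\,\cD(f)^2 .
\end{equation}

\emph{Small scales.} The variable $Y=\sum_{j<l}2^{-j\de/2}\sum_z\nu_{j,z}Y_{j,z}$ is a weighted sum of the $\xi(e)$. By \eqref{eq:weights}, the total weight is bounded and each weight is at most $C\sum_{j<l}2^{-j\de/2}r_j^{-\de}\le CR^{-\de/2}$. By Lemma~\ref{lem:LLN}, w.h.p.\ $Y\le C$. In that case \eqref{eq:phi}, \eqref{eq:overlap} and the Cauchy--Schwarz inequality give
\[
 \|\vp_j\|_{\ell^1(\nu)}\le C2^{-j\de/2}\Big(\sum_z\nu_{j,z}Y_{j,z}\Big)^{1/2}\cD(f)\le C2^{-j\de/4}\,\cD(f).
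\]
Hence $f''=\sum_{j\ge J}\vp_j$ satisfies the required bound for some $J=J(\ve)$.

\emph{Large scales.} The number of pairs $(j,z)$ with $j<J$ is bounded in terms of $J$. By Lemma~\ref{lem:LLN}, w.h.p.\ all of them satisfy $Y_{j,z}\le C$, with $C$ independent of $J$. Then
\[
 \|\vp_j\|^2_{\ell^2(\nu)}\le C2^{-j\de}\cD(f)^2,\qquad\max_B\vp_j^2\le C2^{jD}\cD(f)^2 .
\]
With $\rho=2+\de/D$ we obtain $\|\vp_j\|^\rho_{\ell^\rho(\nu)}\le C2^{-j\de/2}\cD(f)^\rho$. Summation gives the bound on $f'=\sum_{j<J}\vp_j$.
\end{proof}

\subsection{A renormalisation lemma}

\begin{lemma}\label{lem:ren}
Let $M,N,b\ge1$ and $L\ge2$. For $x\in V$ and $R\ge1$, let $Z(x,R)\in[1,\infty)$ be a random variable determined by the edges that meet $B(x,MR)$. Let $\cN(x,R)\subset V$ be a deterministic set of at most $N$ points. Suppose that
\begin{itemize}
\item[(i)] for every $R_0$, the family $\{Z(x,R):x\in V,\,R\le R_0\}$ is tight;
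\item[(ii)] w.h.p.\ the following holds for all $z\ge1$: if $\{y\in\cN(x,R):Z(y,R/L)>z\}$ is empty or has diameter at most $3MR/L$, then $Z(x,R)\le b+z/2$.
\end{itemize}
Then $Z(x,R)\le2b+1$ w.h.p.
\end{lemma}

\begin{proof}
Let $\pi_k$ be the supremum of the probabilities that the event in (ii) fails, over $x\in V$ and $R\ge L^kR_*$. Choose $R_*\ge1$ so that $\pi_0\le1/(8N^2)$. Given $z_0\ge1$, define $z_{k+1}=b+z_k/2$ and
\[
 a_k=\sup\big\{\prob[Z(x,R)>z_k]:\ x\in V,\ L^kR_*\le R<L^{k+1}R_*\big\}.
\]
By (i) we can choose $z_0$ so that $a_0\le1/(4N^2)$.

If $d(y,y')>3MR/L$, then $Z(y,R/L)$ and $Z(y',R/L)$ are independent. So (ii) gives $a_{k+1}\le N^2a_k^2+\pi_{k+1}$. By induction, $a_k\le1/(4N^2)$ and $a_{k+1}\le a_k/4+\pi_{k+1}$ for all $k$. Hence $a_k\le C(2^{-k}+\pi_{\lfloor k/2\rfloor})$. Since $z_k\to2b$, the claim follows for each of the three meanings of w.h.p.
\end{proof}

\section{Elliptic Harnack inequality}\label{sec:EHI}

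We now prove the positive part of Theorem~\ref{thm:EHI}. Fix $a\in(0,1/2]$ such that $m(B(x,r/2))\ge a\,m(B(x,r))$ for all $x$ and $r$, and put $M=28AA_2^2$. Let $\mathcal S(x,R)$ be the set of functions $w\ge0$ that are superharmonic on $B(x,MR)$ and satisfy
\[
 m\big(\{w\ge1\}\cap B(x,R)\big)\ge a\,m(B(x,R)).
\]

\subsection{Lower bounds for superharmonic functions}

\begin{lemma}\label{lem:growth}
There is $c_0\in(0,1)$ such that for every $\ve>0$, w.h.p.\ all $w\in\mathcal S(x,R)$ satisfy
\[
 m\big(\{w<c_0\}\cap B(x,4R)\big)\le\ve\,m(B(x,R)).
\]
\end{lemma}

\begin{proof}
Choose $p$ so large that $\chi=\frac\rho2(1-\frac1p)-1$ is positive. Put $R'=4A_2R$ and $B'=B(x,R')$. Apply Proposition~\ref{prop:cut} with $r=4R$ to get $\eta^\om$ and $\nu_0$. Apply it again with $r=7AR'$ to get a cut-off function $\zeta$ supported in $B(x,MR)$.

The measure $\nu=\nu_0+m/m(B(x,R))$ is admissible on $B'$. We use Proposition~\ref{prop:sob} for $\nu$, with an error $\ve'\le1$ that will be chosen last. All these events hold w.h.p. The constants below do not depend on $\ve$ or $\ve'$.

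\emph{Step 1.} Let $t\in(0,1)$ and $w_t=w+t$. Use \eqref{eq:id} for the pair $(\zeta/w_t,w_t)$. Since $\cE^\om(w_t,\zeta^2/w_t)\ge0$ and $(\ln s-\ln s')^2\le(s-s')^2/(ss')$, we get
\[
 \cE^\om_{B(x,7AR')}(\ln w_t)\le\cE^\om(\zeta)\le C\ka(x,R).
\]
So $\|\ln w_t-(\ln w_t)_{B'}\|_{\ell^1(\nu)}\le C$. As $\ln w_t\ge0$ on a set of $\nu$-measure at least $a$, we have $(\ln w_t)_{B'}\ge-C$. Hence, for small $t$,
\begin{equation}\label{eq:log}
 \nu(w<t)\le\frac C{\ln(1/t)} .
\end{equation}

\emph{Step 2.} The function $v=(1-w/t)_+$ has values in $[0,1]$ and is subharmonic on $B(x,MR)$. Put $f=v+\eta^\om-1$. For $\la\ge0$ let $f_\la=(f-\la)_+$ and $\psi(\la)=\nu(f>\la)$. The function $f_\la$ vanishes wherever $\eta^\om$ does. Therefore
\[
 \cE^\om(f_\la)\le\cE^\om(f,f_\la)\le\cE^\om(\eta^\om,f_\la).
\]
Only edges that meet $\{f>\la\}$ contribute to the right-hand side. The Cauchy--Schwarz inequality and \eqref{eq:wcut} give $\cE^\om(f_\la)\le C\ka(x,R)\,\psi(\la)^{1-1/p}$.

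We claim that for $0<h\le1$,
\begin{equation}\label{eq:stamp}
 \psi(\la+h)\le Ch^{-\rho}\big(\psi(\la)^{1+\chi}+\ve'\big).
\end{equation}
If $\psi(\la)>h/3$, this follows from $\psi(\la+h)\le\psi(\la)$ and $\chi<\rho$. Otherwise $(f_\la)_{B'}\le\psi(\la)\le h/3$. In that case we decompose $f_\la$ by Proposition~\ref{prop:sob} and apply Markov's inequality at level $h/3$ to both parts.

Let $\psi_i=\psi(\frac12-2^{-i-1})$. By \eqref{eq:stamp}, $\psi_{i+1}\le C_12^{i\rho}(\psi_i^{1+\chi}+\ve')$. Put $\vartheta=2^{-\rho/\chi}$, and choose $\psi_*>0$ with $2C_1\psi_*^\chi\le\vartheta$. Since $f\le v$, \eqref{eq:log} lets us fix $t$, independently of $\ve$, so that $\psi_0\le\psi_*$.

Now choose $I$ with $\psi_*\vartheta^I\le\ve\wedge1$, and set $\ve'=(\psi_*\vartheta^I)^{1+\chi}$. By induction, $\psi_i\le\psi_*\vartheta^i$ for $i\le I$. Thus $\nu(f>1/2)\le\ve$. On $B(x,4R)$ we have $f=v$, so the lemma holds with $c_0=t/2$.
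\end{proof}

\begin{prop}[Weak Harnack inequality]\label{prop:weak}
There is $c_{\mathrm W}\in(0,1)$ such that w.h.p.
\begin{equation}\label{eq:weak}
 \min_{B(x,R)}w\ge c_{\mathrm W}\qquad\text{for all }w\in\mathcal S(x,R).
\end{equation}
\end{prop}

\begin{proof}
Let $Z(x,R)$ be the least $Z\ge1$ such that $\min_{B(x,R)}w\ge1/Z$ for all $w\in\mathcal S(x,R)$. At a vertex $y$ where $w$ is superharmonic, $w(y)\sum_{z}\om(y,z)\ge\om(y,y')w(y')$ for each neighbour $y'$. Applying this along paths shows that $Z(x,R)$ is finite and that condition (i) of Lemma~\ref{lem:ren} holds.

To check (ii), put $k=\lceil2/c_0\rceil$, $L=(k+3)(M+3)$ and $s=R/L$, and assume $s\ge1$. Let $\cN(x,R)$ be an $s$-net of $B(x,3R)$. Choose $\ve=\ve(L)$ so that $\ve\,m(B(x,R))\le\frac12m(B(y,s))$ for all $y\in B(x,3R)$. We work on the event of Lemma~\ref{lem:growth}. Call $y\in\cN(x,R)$ bad if $Z(y,s)>z$, and suppose that any two bad points are within distance $3Ms$.

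Let $w\in\mathcal S(x,R)$. The function $v=(1-w/c_0)_+$ is subharmonic on $B(x,MR)$. It vanishes on at least half of the mass of $B(y,s)$, for every $y\in\cN(x,R)$. For $0\le i\le k+3$ set
\[
 t_i=\lceil R\rceil+i\lceil(M+2)s\rceil\le3R,\qquad S_i=\max_{B(x,t_i)}v .
\]
By the maximum principle, $S_i$ is attained on the sphere of radius $t_i$. Choose $y_i\in\cN(x,R)$ within distance $s$ of such a maximiser. The spacing of the radii implies that $y_i$ is bad for at most three indices $i$.

Suppose that $i<k+3$, that $y_i$ is not bad and that $S_{i+1}>0$. Since $B(y_i,Ms+1)\subset B(x,t_{i+1})$, the function $(1-v/S_{i+1})_+$ belongs to $\mathcal S(y_i,s)$. Hence $S_i\le(1-1/z)S_{i+1}$. This is trivially true if $S_{i+1}=0$. It holds for at least $k$ indices, so
\[
 S_0\le(1-1/z)^k\le\frac z{z+k}.
\]
Thus $w\ge c_0k/(z+k)$ on $B(x,R)$, which gives $Z(x,R)\le1/c_0+z/2$. Lemma~\ref{lem:ren} completes the proof.
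\end{proof}

\subsection{From the weak Harnack inequality to the Harnack principle}
Suppose that \eqref{eq:weak} holds at $(y,s)$, and let $u\ge0$ be harmonic on $B(y,Ms)$. Then
\begin{equation}\label{eq:cons}
 \min_{B(y,s)}u\ge c_{\mathrm W}\min_{B(y,s/2)}u,\qquad\osc_{B(y,s)}u\le\Big(1-\frac{c_{\mathrm W}}2\Big)\osc_{B(y,Ms+1)}u .
\end{equation}
The first bound follows from the choice of $a$. For the second, consider $u-\min u$ and $\max u-u$, with the extrema taken over $B(y,Ms+1)$. One of them is at least half of the oscillation on half of the mass of $B(y,s)$, and we apply \eqref{eq:weak} to a multiple of its positive part.

\begin{proof}[Proof of Theorem~\ref{thm:EHI}, sufficiency]
Put $M'=8M+4$. Let $Z(x,R)$ now be the least $Z$ such that $\max_{B(x,R)}u\le Z\min_{B(x,R)}u$ for all $u\ge0$ harmonic on $B(x,M'R)$. We apply Lemma~\ref{lem:ren} with $M'$ in place of $M$. Condition (i) holds as before.

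Fix $L=2^l\ge3M'+2$ and an integer $l'>l$, to be chosen below. Put $s=2^{-l}R$ and $s'=2^{-l'}R$, and assume $s'\ge1$. Let $\cN=\cN(x,R)$ be an $s$-net of $B(x,4R)$, and let $\cN'$ be an $s'$-net of $B(x,R)$. W.h.p.\ \eqref{eq:weak} holds at $(y,2^{-i}R)$ for all $y\in\cN\cup\cN'$ and $-3\le i\le l'$. We work on this event.

Let $u\ge0$ be harmonic on $B(x,M'R)$, and put $u_*=\min_{B(x,R)}u$. For $y\in\cN\cup\cN'$ we have $B(x,R)\subset B(y,8R)$. The first bound in \eqref{eq:cons} therefore gives
\begin{equation}\label{eq:mins}
 \min_{B(y,2^{-i}R)}u\le c_{\mathrm W}^{-i-3}\,u_*,\qquad0\le i\le l' .
\end{equation}

Suppose that any two points $y\in\cN$ with $Z(y,s)>z$ are within distance $3M's$. Since $(3M'+2)s\le R$, some sphere about $x$ of integer radius in $[2R,4R]$ has distance greater than $s$ from all these points. That sphere is covered by balls $B(y,s)$ with $y\in\cN$ and $Z(y,s)\le z$. By the maximum principle and \eqref{eq:mins},
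\[
 \max_{B(x,2R)}u\le z\,c_{\mathrm W}^{-l-3}\,u_* .
\]
Next we iterate the second bound in \eqref{eq:cons}. If $l'$ is large in terms of $l$, $M$ and $c_{\mathrm W}$, then for all $y\in\cN'$
\[
 \osc_{B(y,s')}u\le\tfrac12c_{\mathrm W}^{l+3}\osc_{B(y,R)}u\le\tfrac z2\,u_* .
\]
With \eqref{eq:mins} this gives $Z(x,R)\le c_{\mathrm W}^{-l'-3}+z/2$. So (ii) holds, and w.h.p.\ $Z(x,R)\le C$.

Finally, apply this bound at scale $r=R/(4M')$ at the points of an $(r/2)$-net of $B(x,2R)$, and chain along geodesics. We obtain a constant $C_{\mathrm{EH}}$ such that w.h.p.
\begin{equation}\label{eq:EHIunif}
 H^\om(y,n)\le C_{\mathrm{EH}}\qquad\text{for all }y\in B(x,R),\ R\le n\le2R .
\end{equation}
This proves \eqref{eq:EHI}. The almost sure statement follows from the Borel--Cantelli lemma along $R=2^k$.
\end{proof}

\section{Parabolic Harnack inequality}\label{sec:PHI}

In this section and the next we work under the assumptions of Theorem~\ref{thm:PHI}. Thus $m$ is the counting measure, $\ka(x,r)\asymp r^{\al-\be}$, and an event that holds w.h.p.\ fails with probability at most $CR^{-\ga}$. We write $p^U_t$ for the heat kernel of $\cL^\om$ killed outside $U$.

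\subsection{Regularity on mesoscopic scales}
The stronger moment assumption removes the error term from the Sobolev inequality.

\begin{lemma}\label{lem:sob2}
There is $\rho>2$ such that w.h.p.\ $\|f-f_B\|_{\rho,B}\le C\,\cD(f)$ for all $f$, where $B=B(x,R)$.
\end{lemma}

\begin{proof}
We use the notation from the proof of Proposition~\ref{prop:sob}, with $\nu=m/m(B)$. For this measure \eqref{eq:overlap} holds with $\be$ in place of $\de$. Fix $\be'\in(\al/q,\be)$. We claim that w.h.p.\ $Y_{j,z}\le C2^{j\be'}$ for all $j$ and $z$.

For $2^j\le R^{\ga'}$ with $\ga'$ small, this follows from Lemma~\ref{lem:LLN} and a union bound, since $|\cN_j|\le C2^{j\al}$. For the other $j$, Jensen's inequality gives $\mean[Y_{j,z}^q]\le C$. Their contribution to the failure probability is at most $C\sum_{2^j>R^{\ga'}}2^{j(\al-\be'q)}$. This proves the claim.

By \eqref{eq:phi} and \eqref{eq:overlap},
\[
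 \|\vp_j\|_{2,B}^2\le C2^{-j(\be-\be')}\cD(f)^2,\qquad\max_B\vp_j^2\le C2^{j\al}\cD(f)^2 .
\]
We interpolate with $\rho=2+(\be-\be')/\al$ and sum over $j$.
\end{proof}

Call $(y,s)$ \emph{good} if it is $\La$-regular and (P) holds with the $\ell^\rho$-norm on the left. Use \eqref{eq:EHIunif}, together with Lemma~\ref{lem:sob2} and Proposition~\ref{prop:cut} at radius $3R$. They show that, for a suitable fixed $\La$, w.h.p.\ all pairs in $B(x,R)\times[R,2R]$ are good.

Let $\cG(x,n)$ be the event that $(y,s)$ is good for all $y\in B(x,n^{1+2\si})$ and $s\in[n^{1-2\si},n^{1+2\si}]$. If $\si>0$ is small, a union bound over dyadic $R$ and $R$-nets gives
\begin{equation}\label{eq:G}
 \prob[\cG(x,n)^c]\le Cn^{-\ga}.
\end{equation}
We fix $\si$ so small that this also holds with $2\si$ in place of $\si$. By the Borel--Cantelli lemma along dyadic $n$, a.s.\ $\cG(x,n)$ occurs for all large real $n$.

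\begin{lemma}\label{lem:meso}
Let $n$ be large, and suppose that $\cG(x,n)$ occurs. Let $y\in B(x,2n^{1+\si})$, $s\in[n^{1-\si},n^{1+\si}]$ and $U=B(y,s)$. Put $N=\rho/(\rho-2)$.
\begin{itemize}
\item[(i)] $p_t^U\le Cs^{-\al}(s^\be/t)^N$ for all $t>0$, and $\max_z\Mean_z^\om[\tau_U]\le Cs^\be$.
\item[(ii)] $\Mean_y^\om[\exp(-\tau_{B(y,r)}/s^\be)]\le Ce^{-cr/s}$ for $r\le n^{1+\si}$.
\item[(iii)] If $|u|\le b$ and $|\cL^\om u|\le bs^{-\be}$ on $U$, then $\osc_{B(y,\ve s)}u\le C\ve^\de b$ for $n^{-\si/2}\le\ve\le1/4$.
\item[(iv)] There are $c_1,\ve_0\in(0,1)$ such that $p^U_{c_1s^\be}(y,z)\ge cs^{-\al}$ for all $z\in B(y,\ve_0s)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Since $(y,4s)$ is good, \eqref{eq:fried} gives $\|f\|^2_{\rho,U}\le Cs^{\be-\al}\cE^\om(f)$ for $f$ supported in $U$. The kernel bound follows from this Sobolev inequality by Nash's argument \cite{CKS87}. As $N>1$, integrating over $t\ge s^\be$ bounds the mean exit time.

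(ii) By (C), the capacity of $B(y,s/\La)$ in $U$ is at most $Cs^{\al-\be}$. Integrating against the equilibrium measure, we find $z$ with $d(y,z)=\lfloor s/\La\rfloor$ and $g_U^\om(y,z)\ge cs^{\be-\al}$. By the Harnack inequality, a bound of the same order holds on $B(z,s/(4\La))$. Thus $\Mean^\om_y[\tau_U]\ge cs^\be$. Together with (i) and the Markov property, this gives $c_1\in(0,1)$ with
\begin{equation}\label{eq:surv}
 \Prob_y^\om[\tau_U>c_1s^\be]\ge c .
\end{equation}
The same argument applies to all centres in $B(y,r)$. Before leaving $B(y,r)$, the walk completes at least $\lfloor r/(2s)\rfloor$ successive exits from balls of radius $s$. Each contributes a factor at most $1-c$ to the Laplace transform.

(iii) By (i), $u$ differs from its harmonic replacement on $B(y,\sqrt\ve s)$ by at most $C\ve^{\be/2}b$. By the Harnack inequality on the scales between $\ve s$ and $\sqrt\ve s$, the replacement oscillates by at most $C\ve^\de b$ on $B(y,\ve s)$.

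(iv) For every finite set $U'$, the spectral theorem gives
\begin{equation}\label{eq:dt}
 |\partial_tp_t^{U'}(y,z)|\le\frac2t\,\big(p^{U'}_{t/2}(y,y)\,p^{U'}_{t/2}(z,z)\big)^{1/2}.
\end{equation}
Let $t=c_1s^\be$. By (i) and \eqref{eq:dt}, part (iii) applies to $p_t^U(y,\cdot)$ with $b=Cs^{-\al}$. By \eqref{eq:surv}, $p_t^U(y,y)\ge\Prob^\om_y[\tau_U>t/2]^2/|U|\ge cs^{-\al}$. The claim follows for small $\ve_0$.
\end{proof}

\subsection{Near-diagonal estimates and the Harnack principle}

\begin{prop}\label{prop:hk}
Fix $K>0$. Let $n$ be large, and suppose that $\cG(x,n)$ occurs. For $y,z\in B(x,Kn)$ and $n^\be/4\le t\le(2n)^\be$,
\begin{equation}\label{eq:near}
 c_Kn^{-\al}\le p_t^{B(x,(K+1/4)n)}(y,z)\le p_t^\om(y,z)\le Cn^{-\al}.
\end{equation}
Moreover, $p_t^{B(x,n)}(y,z)\le Cn^{-\al}$ whenever $t\le n^\be$ and $d(y,z)\ge n/5$.
\end{prop}

\begin{proof}
For the lower bound put $s=(t/(c_1k))^{1/\be}$. Join $y$ to $z$ by geodesics through $x$. On this path choose points $y=y_0,\dots,y_k=z$ with consecutive distances at most $2Kn/k+1$. Since $\be>1$, we can fix $k=k(K)$ so that these distances are at most $\ve_0s/3$ and $2s\le n/4$. Now apply Lemma~\ref{lem:meso}(iv) $k$ times, summing over intermediate points in the balls $B(y_i,\ve_0s/3)$.

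For the upper bound it suffices to treat $z=y$ and $t=n^\be/4$. Let $U_j=B(y,2^jn)$ for $2^j\le n^\si$. A loop of duration $t$ that leaves $U_j$ does so in its first half or in its second half. By reversibility and Lemma~\ref{lem:meso}(i) and (ii),
\[
 p_t^{U_{j+1}}(y,y)-p_t^{U_j}(y,y)\le2\Prob^\om_y[\tau_{U_j}\le t/2]\,\max p_{t/2}^{U_{j+1}}\le Ce^{-c2^j}2^{j\be N}n^{-\al}.
\]
For the largest $j$ we have $p^\om_t(y,y)-p_t^{U_j}(y,y)\le\Prob_y^\om[\tau_{U_j}\le t]\le Ce^{-cn^\si}$. Summing over $j$ proves \eqref{eq:near}.

For the last assertion let $s=t^{1/\be}\vee n^{1-\si}$. Every vertex has distance greater than $n/11$ from $y$ or from $z$. Splitting the path at time $t/2$ therefore gives
\[
 p_t^{B(x,n)}(y,z)\le Ce^{-cn/s}\min\big\{1,\ n^{-\al}(n^\be/t)^N\big\}\le Cn^{-\al}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PHI}]
We use the balayage argument of \cite{BH09}. Suppose that $\cG(x,n)$ occurs, and let $B=B(x,n)$ and $B'=B(x,3n/4)$. Let $v$ equal $u$ on $B'$, vanish off $B$, and solve the heat equation on $B\setminus B'$ with zero initial data. By the maximum principle, $v\le u$.

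On $B$ put $h=(\partial_t-\cL^\om)v$. It vanishes off $B'$. For $z\in B'$,
\[
 h(t,z)=\sum_{z'\notin B'}\om(z,z')\,(u-v)(t,z')\ge0 .
\]
In particular, $h$ is supported at distance at least $n/5$ from $B(x,n/2)$. By Duhamel's formula, for $y\in B'$,
\[
 u(t,y)=\sum_{z\in B'}p_t^B(y,z)\,u(0,z)+\int_0^t\sum_{z\in B'}p^B_{t-s}(y,z)\,h(s,z)\,ds .
\]
Let $I=\sum_{z\in B'}\big(u(0,z)+\int_0^{n^\be/2}h(s,z)\,ds\big)$. Proposition~\ref{prop:hk} with $K=3/4$ gives $u\le Cn^{-\al}I$ on $Q_-$ and $u\ge cn^{-\al}I$ on $Q_+$.
\end{proof}

\section{Local limit theorem}\label{sec:LLT}

As in \cite{BH09,CH08}, we combine weak convergence with equicontinuity. No invariance principle is available here, so the weak convergence has to come from a variance bound. Estimating variances through the influence of single edges is a standard device on $\bbZ^d$, see \cite{GO11}. In our setting Lemma~\ref{lem:decay} shows that all influences are small.

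Fix $x$, and let $U=B(x,n^{1+\si})$. Write $\cL_U^\om$ for the generator with zero boundary values off $U$, and $\langle\cdot,\cdot\rangle$ for the scalar product in $\ell^2(V)$.

\begin{lemma}\label{lem:var}
Fix $K,\la_0>0$ and put $\la=\la_0n^{-\be}$. Let $g$ be a deterministic function with $|g|\le\one_{B(x,Kn)}$. Then $F(\om)=\langle g,(\la-\cL_U^\om)^{-1}g\rangle$ satisfies, for large $n$,
\[
 \Var F\le C\,n^{2(\al+\be)-\ga}.
\]
\end{lemma}

\begin{proof}
Let $u=(\la-\cL_U^\om)^{-1}g$ and $\theta=\om\nabla u$. Then $\cE^\om(u)\le F\le F_*$, where $F_*=Cn^{\al+\be}$ is deterministic. Also $|\cL^\om u|\le2$ on $U$, and $\sum_U(\cL^\om u)^2\le\sum g^2\le Cn^\al$. By Thomson's principle, $F$ is the minimum of
\[
 \theta'\longmapsto\sum_e\xi(e)\,\theta'(e)^2+\la^{-1}\sum_{y\in U}\big(g-\nabla^*\theta'\big)(y)^2 ,
\]
and $\theta$ is the minimiser. So replacing $\xi(e)$ by an independent copy $\xi'$ increases $F$ by at most $F_*\wedge\xi'\theta(e)^2$. Put $a_e=\theta(e)^2/F_*$ and $q'=q\wedge2$. The Efron--Stein inequality gives
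\begin{equation}\label{eq:ES}
 \Var F\le F_*^2\sum_e\mean\big[(1\wedge\xi'a_e)^2\big]\le CF_*^2\,\mean\Big[\sum_ea_e\wedge a_e^{q'}\Big].
\end{equation}

\emph{Light edges.} We use the terminology from the proof of Proposition~\ref{prop:cut}. On a light edge, $\theta(e)^2\le\om_*\,\om(e)(\nabla u(e))^2$. So the sum of $a_e$ over light edges is bounded. We claim that on $\cG(x,n)$ every light edge has $a_e\le Cn^{-\ga}$.

If $e$ meets $B(x,n^{1+\si}/2)$, this follows from Lemma~\ref{lem:decay} with $s=n^{1-\si}$, $S=n^{1-\si/2}$ and $b=2$. Outside this ball, Lemma~\ref{lem:meso}(ii) with $s=\la^{-1/\be}$ gives $|u|\le Cn^\be e^{-cn^\si}$. The claim follows there as well.

\emph{Heavy edges.} Let $e=\{y,y'\}$ be heavy with $\theta(e)\ne0$. Exchanging the endpoints and the sign of $u$ if necessary, we may assume $u(y)>u(y')\vee0$. The set $S=\{z\in\cC(y):u(z)\ge u(y)\}$ then lies in $U$. Every edge from $S$ to $\cC(y)\setminus S$ carries current out of $S$, and all other edges leaving $S$ are light. Summing $\cL^\om u$ over $S$, we find
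\[
 |\theta(e)|\le\sum_{z\in\cC(y)\cap U}|\cL^\om u(z)|+\sum_{\substack{e'\text{ light}\\ e'\cap\,\cC(y)\ne\emptyset}}|\theta(e')| .
\]
Let $N_*=\max_{y\in U}|\cC(y)|$. It follows that $\sum_ea_e\le CN_*^2$ always, and that $\max_ea_e\le CN_*^2n^{-\ga}$ on $\cG(x,n)$. The last expectation in \eqref{eq:ES} is therefore at most
\[
 Cn^{-\ga(q'-1)}\mean\big[N_*^{2q'}\big]+C\mean\big[N_*^4\big]^{1/2}\prob[\cG(x,n)^c]^{1/2}.
\]
By Lemma~\ref{lem:cluster}, $\mean[N_*^4]\le C(\ln n)^4$. Now \eqref{eq:G} gives the claim, after decreasing $\ga$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LLT}]
Let $\om$ and $\om'$ be independent with law $\prob$, and let $n\to\infty$ through powers of $2$. Fix $K>0$ and $\ve\in(0,1/4]$. Let $\{y_i\}$ be an $\ve n$-net of $B(x,Kn)$, and put $g_i=\one_{B(y_i,\ve n)}$. The number of these functions is bounded in $n$. By Lemma~\ref{lem:var}, polarisation and the Borel--Cantelli lemma, a.s.
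\begin{equation}\label{eq:weakconv}
 n^{-\al}\max_{i,j}\Big|\big\langle g_i,\ \Phi(-n^\be\cL_U^\om)g_j-\Phi(-n^\be\cL_U^{\om'})g_j\big\rangle\Big|\longrightarrow0
\end{equation}
for all functions $\Phi(s)=(\la_0+s)^{-1}$ with rational $\la_0>0$.

These functions span a dense subspace of $C_0([0,\infty))$, because a finite signed measure is determined by its Stieltjes transform. Since $\langle g_i,g_i\rangle\le Cn^\al$, the spectral theorem extends \eqref{eq:weakconv} to all $\Phi\in C_0([0,\infty))$, uniformly on compact subsets of that space. We take the compact family $\Phi(s)=e^{-Ts}$, $1\le T\le2^\be$. It follows that the averages of $p^U_t$ over $B(y_i,\ve n)\times B(y_j,\ve n)$, for $\om$ and for $\om'$, differ by $o(n^{-\al})$. This is uniform in $t\in[n^\be,(2n)^\be]$.

Almost surely $\cG(x,n)$ occurs for both environments when $n$ is large. By \eqref{eq:near}, \eqref{eq:dt} and Lemma~\ref{lem:meso}(iii) with $s=n$, each kernel $p^U_t$ oscillates by at most $C\ve^\de n^{-\al}$ on these products of balls. By Lemma~\ref{lem:meso}(ii), $0\le p_t^\om-p_t^U\le Ce^{-cn^\si}$ there, and likewise for $\om'$. Letting $\ve\to0$ along a sequence, we get a.s.
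\[
 \sup_{n^\be\le t\le(2n)^\be}\ \max_{y,z\in B(x,Kn)}n^\al\,\big|p^\om_t(y,z)-p_t^{\om'}(y,z)\big|\longrightarrow0 .
\]
This holds simultaneously for all $x$ and all integers $K$. By Fubini's theorem we can fix $\om'=\bar\om$ so that it holds for $\prob$-a.e.\ $\om$, and so that $\bar\om$ satisfies \eqref{eq:near} for all large $n$. Dividing by the lower bound in \eqref{eq:near} completes the proof.
\end{proof}

\section{Optimality of the moment conditions}\label{sec:opt}

\begin{proof}[Proof of Theorem~\ref{thm:EHI}, necessity]
Let $\mean[\xi]=\infty$. If \eqref{eq:EHI} fails on $\bbZ$ for every constant, we are done. So suppose that it holds on $\bbZ$ with a constant $C_0$.

Let $S_k$ and $S_k'$ be independent sums of $k$ resistances. The resistance between $-2k-1$ and $y$, as a function of $y$, is harmonic on $B(0,2k)$. Comparing its values at $-k$ and $k$ shows that $\prob[S_k'>C_0S_k]\to0$. Let $b_k$ be a median of $S_k$. By independence, $\prob[S'_k>C_0b_k]\to0$. Hence $b_{2k}\le2C_0b_k$ for large $k$, so $b_k\le Ck^C$ along powers of $2$. On the other hand, $\prob[\xi\le b_k]^k\ge1/2$. It follows that $\prob[\xi>t]\le Ct^{-\ve}$ for some $\ve>0$.

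Choose an integer $l>1/\ve$. In $\bbZ$, replace each edge $\{i,i+1\}$ with $i\ge0$ by $l$ parallel paths of length two. The new graph is roughly isometric to $\bbZ$. It satisfies Assumptions~\ref{ass:ehi} and~\ref{ass:scale} with $\al=1$ and $\be=2$. For $i\ge0$, the effective resistance between $i$ and $i+1$ has tail at most $Ct^{-l\ve}$, so its mean is finite.

For integers $y\le n+1$, let $u(y)$ be the effective resistance between $y$ and $n+1$. Put $u(y)=0$ for larger integers, and extend $u$ harmonically to the new vertices. Then $u\ge0$ is harmonic on $B(0,n)$. By the strong law of large numbers, $u(0)=O(n)$ and $u(-\lfloor n/2\rfloor)/n\to\infty$. Hence $H^\om(0,n)\to\infty$ a.s.
\end{proof}

Since the PHI implies the EHI, the exponent $1$ in \eqref{eq:q} cannot be lowered. The exponent $\al/\be$ is forced by traps.

\begin{prop}
Let $2\le\be\le\al+1$ and $q<\al/\be$. There are a graph satisfying Assumptions~\ref{ass:ehi} and~\ref{ass:scale} with these exponents, and a law with $\mean[\om(e)^{-q}]<\infty$, for which the conclusion of Theorem~\ref{thm:PHI} fails.
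\end{prop}

\begin{proof}
Take a graph with these exponents \cite{Ba04b} and attach a leaf to every vertex. This preserves both assumptions. Let $\prob[\xi>t]=t^{-q_0}$ for $t\ge1$, where $q\vee0<q_0<\al/\be$.

The probability that no leaf in $B(x,n/2)$ is attached by an edge with $\xi(e)>n^\be$ is at most $\exp(-cn^{\al-\be q_0})$. So a.s.\ there is such a leaf $z$ for all large integers $n$. The function $u(t,y)=p_t^\om(y,z)$ solves the heat equation, and $u(n^\be/2,z)\ge e^{-1/2}$. Since $\sum_yu(n^\be,y)\le1$, we have $\min_{Q_+}u\le Cn^{-\al}$.
\end{proof}

\appendix
\section{Technical estimates}

\begin{lemma}\label{lem:LLN}
Let $w\ge0$ be deterministic weights on $E$ with $\sum_ew(e)\le1$ and $\max_ew(e)\le1/t$. Then
\[
 \prob\Big[\sum_ew(e)\xi(e)>\mean[\xi]+1\Big]\le6\,\mean\big[\xi\,(1\wedge\xi/t)\big].
\]
In particular, if $t\ge cR^\de$, then $\sum_ew(e)\xi(e)\le\mean[\xi]+1$ w.h.p.
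\end{lemma}

\begin{proof}
Write $\xi=(\xi-t)_++\xi\wedge t$. Apply Markov's inequality to the first weighted sum and Chebyshev's inequality to the second, each at level $1/2$. This gives the bound $2\mean[(\xi-t)_+]+4\mean[(\xi\wedge t)^2]/t$, which proves the first claim.

The three meanings of w.h.p.\ follow, in order, from dominated convergence, from $\sum_k(1\wedge2^{-k\de}\xi)\le C(1+\ln_+\xi)$, and from $1\wedge s\le s^{q-1}$ for $1<q\le2$.
\end{proof}

\begin{lemma}\label{lem:cluster}
Let $p\ge1$, and let $N_y$ and $W_y$ be as in \eqref{eq:X}. If $\om_*$ is large, then $\prob[N_y>k]\le Ce^{-k}$ uniformly in $y$. Moreover, every finite deterministic measure $\nu$ on $V$ satisfies
\[
 \mean\Big[\sum_yW_y^p\nu(y)\Big]\le C\nu(V),\qquad\Var\Big(\sum_yW_y^p\nu(y)\Big)\le C\nu(V)\max_y\nu(y).
\]
\end{lemma}

\begin{proof}
At most $\Delta^{2k}$ subtrees with $k$ edges contain a given vertex $z$. Hence $\prob[|\cC(z)|>k]\le(\Delta^2\prob[\om(e)>\om_*])^k$. By taking $\om_*$ large, we can give $N_y$ an exponential tail of any prescribed rate. We choose a rate of at least $1$ for which $\sup_y\mean[W_y^{4p}]<\infty$.

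The variable $W_y^p\one_{\{N_y\le k\}}$ is determined by the edges that meet $B(y,k)$. Its $L^2$-distance from $W_y^p$ is at most $Ce^{-k/4}$. Therefore $|\mathrm{Cov}(W_y^p,W_z^p)|\le Ce^{-c\,d(y,z)}$. This is summable in $z$, uniformly in $y$, because $G$ has polynomial growth.
\end{proof}

\end{document}
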